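\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pg}{P_{\rm geo}}
\newcommand{\sect}[1]{\bigskip\begin{center}#1\end{center}}
\newcommand{\step}[1]{\smallskip{\it #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{{\Large {\bf EXACT PHASE DIAGRAM FOR THE CHAOTIC FREE ENERGY OF THE
THREE-SITE ANTIFERROMAGNETIC ISING MODEL}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free energy built from the cylinders of the three-site antiferromagnetic
Ising map on the Husimi tree is studied rigorously. On the crisis line we find
all its phase transitions, for every coordination number $\gamma\ge4$. As the
field grows there is a first order transition at negative $\beta$, then an
interval of fields with no transition, then one field with a second order
transition at $\beta=1$, and finally a first order transition at positive
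$\beta$. Along the whole line the critical values fill exactly
$(-\infty,-1)\cup(\ln2/\ln(\gamma-1),1]$. Away from crisis we prove, for every
analytic symmetric unimodal map with a quadratic maximum and a one-band
attractor, that the sum over interior cylinders grows at the rate of the
geometric pressure for all real $\beta$. No condition on the critical orbit is
needed. Thus a one-band attractor of the model has a negative temperature
transition only on one explicit arc of the crisis line.
\end{abstract}

\sect{1. INTRODUCTION}

In the thermodynamic description of a chaotic map, the lengths of its cylinders
raised to a power $\beta$ serve as Boltzmann weights \cite{BR}. Singularities
of the resulting free energy are called phase transitions. Two mechanisms for
them are well known. Near $x\to4x(1-x)$, a strongly repelling boundary fixed
point dominates at negative $\beta$ \cite{BJ}, while a neutral fixed point gives
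a transition at $\beta=1$ \cite{PS}. Most rigorous work concerns a related
quantity, the geometric pressure, which is defined through invariant measures.
Its transitions at negative $\beta$ are treated in
Refs.~\cite{MS,Dobbs,IT,Zhang}, and its analyticity in Ref.~\cite{PRL}. To apply
this theory to a given model one must compare the boundary multiplier with those
of all other cycles. One must also control the very short cylinders produced by
close returns of the critical point.

The three-site antiferromagnetic Ising (TSAI) model on the Husimi tree
\cite{Monroe} is a spin system whose exact recursion relation is a chaotic
unimodal map. Ananikian and Dallakian \cite{AD} computed its free energy
numerically on the crisis line, for $\gamma=4$ and up to 13 generations. They
reported first order transitions near $\beta=-1$ at $\mu=5$ and near $\beta=1$
at $\mu=105$, where $\mu$ measures the field. They concluded that the critical
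temperature moves from negative to positive values. Earlier, Ref.~\cite{ADIO}
had located the field at which the boundary fixed point is neutral, and reported
a first order transition at $\beta=0.89$ there. For a survey see
Ref.~\cite{Review}.

Here the problem is solved on the whole crisis line and for all $\gamma\ge4$.
The two signs of the critical temperature turn out to be separated by an
interval of fields with no transition, and $\mu=105$ lies in this interval. The
transition of Ref.~\cite{ADIO} is of second order and occurs exactly at
$\beta=1$. The main step is an identity which shows that, among interior cycles,
the fixed point has the largest Lyapunov exponent. We also go beyond the crisis
line and identify the free energy of every one-band attractor. This includes
$\gamma=3$, which Ref.~\cite{AD} left aside.

The paper is arranged as follows. Sec.~2 introduces the model and the free
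energy. Sec.~3 treats the thermodynamic limit away from crisis. In Sec.~4 we
find the largest Lyapunov exponent at crisis, and in Sec.~5 we derive the phase
diagram. These two sections do not depend on Sec.~3. Sec.~6 contains a summary.

\sect{2. TSAI MODEL AND ITS RECURSION RELATION}

Each site of the Husimi tree belongs to $\gamma=k+1$ triangles. A configuration
of spins $\sigma_i=\pm1$ has the weight
$\exp(J_3\sum_\triangle\sigma_i\sigma_j\sigma_l+h\sum_i\sigma_i)$, with $J_3<0$
and $h>0$. Put $z=e^{2J_3}$ and $\mu=e^{2h}$. The ratio $x$ of the partition
functions of a branch with root spin $+$ and $-$ changes from one generation to
the next by the map \cite{AD}
\[
x\to\frac{zt^2+2t+z}{t^2+2zt+1},\qquad t=\mu x^k .
\]
In terms of the effective field $y=\frac12\ln t$ this becomes
\begin{equation}\label{map}
g(y)=h-k\,{\rm artanh}(\theta\tanh^2y),\qquad\theta=\frac{1-z}{1+z}.
\end{equation}
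The map $g$ is even and has a quadratic maximum at $0$. In the variable $t$ it
is a composition of M\"obius maps and powers, so its Schwarzian derivative in
that variable is negative.

Let $c_n=g^n(0)$ and $I=[c_2,c_1]$. The $n$-cylinders are the maximal intervals
$\omega\subset I$ on which $g^n$ is monotone. The partition function, the free
energy $F$ and the order parameter $\lambda$ are given by
\begin{equation}\label{Z}
Z_n(\beta)=\sum_\omega|\omega|^\beta,\qquad
P(\beta)=-\beta F(\beta)=\lim_{n\to\infty}\frac1n\ln Z_n(\beta),\qquad
\lambda=-P'(\beta).
\end{equation}
Lengths in $x$ and in $y$ differ by bounded factors and give the same $P$. A
phase transition is a point where $P$ is not analytic. It is of first order if
$\lambda$ jumps. Below, $a\asymp b$ means that $a/b$ lies between two positive
constants, and $C$ denotes constants independent of $n$.

The crisis condition is $c_3=c_2$. It means that $I=[-h,h]$ and
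\begin{equation}\label{crisis}
\theta=\frac{\tanh B}{\tanh^2h},\qquad B=\frac{2h}k .
\end{equation}
For $\gamma=3$ this forces $\theta>1$, so the spin model has no crisis. For
$\gamma\ge4$ we follow Ref.~\cite{AD} and allow every $h>0$ in
Eq.~(\ref{crisis}). At small $h$ one then has $-1<z\le0$. The map is still well
defined on $I$, although only $z>0$ corresponds to a real coupling.

\sect{3. THERMODYNAMIC LIMIT AWAY FROM CRISIS}

In this section $g$ is any even analytic map on $[-c_1,c_1]$ with $g''(0)<0$ and
$g'(y)<0$ for $y>0$. We call $I$ a {\it one-band attractor} if $g(I)=I$, every
subinterval of $I$ is mapped onto $I$ by some iterate, and all cycles in $I$
have multipliers of modulus greater than one. Then $0$ is not periodic, and the
lengths of $n$-cylinders tend to zero uniformly.

We assume $c_3\ne c_2$. In this case the ends of $I$ are not periodic. For the
TSAI map the condition on cycles then follows from the other two, because with
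negative Schwarzian derivative any other cycle attracts on at least one side
\cite{MvS}.

For an invariant probability measure $\nu$ let $S_\nu$ be its entropy and
$\lambda_\nu=\int\ln|g'|\,d\nu$. One has $\lambda_\nu\ge0$ \cite{P93}. The
geometric pressure is
\[
\Pg(\beta)=\sup_\nu\,(S_\nu-\beta\lambda_\nu).
\]
Two cylinders are cut off by the ends of $I$. We call the others {\it interior}
and write $Z_n^\circ$ for the sum over them.

\begin{theorem}
Let $I$ be a one-band attractor with $c_3\ne c_2$.

{\rm(a)} For $\beta\ge0$, $\frac1n\ln Z_n(\beta)\to\Pg(\beta)$.

{\rm(b)} For $\beta<0$,
\[
\lim\frac1n\ln Z_n^\circ(\beta)=\liminf\frac1n\ln Z_n(\beta)=\Pg(\beta).
\]
If $\frac1n\ln|c_n|\to0$, the lower limit is a limit.

{\rm(c)} There is $\beta_+\in(0,\infty]$ such that $\Pg$ is analytic for
$\beta<\beta_+$ and linear for $\beta\ge\beta_+$.
\end{theorem}

We need two tools. First, let $J_1,\dots,J_r\subset I$ be disjoint closed
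intervals such that each $g^n(J_i)$ contains all of them. Then
\begin{equation}\label{horse}
\sum_i\min_{J_i}|(g^n)'|^{-\beta}\le e^{n\Pg(\beta)} .
\end{equation}
Indeed, the points that stay in these intervals under $g^n$ project onto the
full shift on $r$ symbols. It suffices to lift the Bernoulli measure with
weights proportional to the terms of the sum, and to average it over $n$
iterates.

The second tool is a bound on preimages. Related estimates appear in
Refs.~\cite{NS,RL,P18}. Put $d_n(J)=\max_J|(g^n)'|$ and $D_n=d_n(I)$.

\begin{lemma}
For every $\epsilon>0$ there are $\delta,C>0$ with the following property. If
$J\subset I$ is an interval with $|g^n(J)|\le\delta$, or an $n$-cylinder, then
\begin{equation}\label{short}
|J|\le Ce^{\epsilon n}/d_n(J),
\end{equation}
and $g^n$ has at most $Ce^{\epsilon n}$ monotone pieces on $J$.
\end{lemma}

{\it Proof.} Since $|g'(y)|\asymp|y|$, the ratio $K(J)=d_1(J)|J|/|g(J)|$ is
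bounded over all intervals. By the chain rule,
\[
d_n(J)|J|\le|g^n(J)|\prod_{j<n}K(g^j(J)).
\]
As $0$ is not periodic, there is $\eta>0$ such that any orbit visits
$[-2\eta,2\eta]$ at most $\epsilon n+1$ times in $n$ steps. Intervals of a given
length cover $I$ in bounded time, so the lengths of their iterates are bounded
below. Hence, for small $\delta$, all $g^j(J)$ with $j\le n$ are as short as we
wish. At most $\epsilon n+1$ of them meet $[-\eta,\eta]$. The others create no
fold and have $K\le e^\epsilon$. Both claims follow after renaming $\epsilon$.
For a cylinder, apply this with $n-N$ in place of $n$, where $N$-cylinders are
shorter than $\delta$. $\square$

\step{Proof of (a).} Cover $I$ by finitely many closed intervals $W\subset I$ of
length $\delta$. Choose them so that every interval of length at most
$\delta/5$ lies in one of them together with its $\delta/5$-neighbourhood in
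$I$. Take $N$ such that $N$-cylinders are shorter than $\delta/5$ and $g^N$ maps
every interval of length $\delta/5$ onto $I$.

For an $(n+N)$-cylinder $\omega$, take such a $W$ around $g^n(\omega)$. Let $J$
be the component of $g^{-n}(W)$ containing $\omega$. An end of $J$ interior to
$I$ is mapped to the boundary of $W$ in $I$. So $|g^n(J)|\ge\delta/5$ and
$g^{n+N}(J)=I$. For fixed $W$ the different $J$ are disjoint. Lemma 1,
Eq.~(\ref{horse}) and $d_{n+N}(J)\le D_Nd_n(J)$ give
\[
Z_{n+N}(\beta)\le Ce^{\epsilon(1+\beta)n}\sum_W\sum_Jd_{n+N}(J)^{-\beta}
\le C'e^{\epsilon(1+\beta)n}e^{n\Pg(\beta)} .
\]

Conversely, let $\nu$ be ergodic. By the ergodic theorem, almost every $y$
satisfies $|(g^j)'(y)|\le C_ye^{j(\lambda_\nu+\epsilon)}$ and
$|g^j(y)|\ge e^{-\epsilon j}/C_y$ for all $j$. Take the interval of radius
$e^{-n(\lambda_\nu+3\epsilon)}$ about $y$, with $n$ large. By induction on
$j\le n$, its images have length $O(e^{-2\epsilon n})$ and avoid $0$, and the
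logarithm of the distortion is $O(ne^{-\epsilon n})$. So the $n$-cylinder of $y$
has length at least $e^{-n(\lambda_\nu+3\epsilon)}$. By the
Shannon--McMillan--Breiman theorem there are at least $e^{n(S_\nu-\epsilon)}$
such cylinders. This gives the lower bound.

\step{Proof of (b).} Let $s=-\beta>0$ and $A_n=\sum_\omega d_n(\omega)^s$. The
potential $s\ln|g'|$ is upper semicontinuous. The variational principle for such
potentials (\cite{Keller}, Theorem 4.4.11), applied to the shift of itineraries,
gives
\[
A_n=e^{n\Pg(\beta)+o(n)} .
\]
Note that $\Pg(\beta)>0$ and $D_n^s\le A_n$.

By Eq.~(\ref{short}), the interior cylinders contribute at most
$e^{o(n)}Z_n^\circ$ to $A_n$. An end cylinder is mapped by $g$ or $g^2$ into a
cylinder of order $n-1$ or $n-2$ containing $c_3$, and for large $n$ that
cylinder is interior. Eq.~(\ref{short}) for it gives the same bound. Thus
$Z_n\ge Z_n^\circ\ge e^{-o(n)}A_n$.

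For the upper bound we show that a very short cylinder would create a trapping
interval. Let $\omega$ be interior. Its ends $a,b$ satisfy
$g^i(a)=g^{i+m}(b)=0$ with $m\ge1$ and $i+m<n$. The interval $J=g^i(\omega)$ has
ends $0$ and $\zeta=g^i(b)$, and $J'=g^m(J)$ has ends $c_m$ and $0$. If
$|c_m|\le|\zeta|$, then $J'\subset\pm J$, and evenness gives
$g^m(J')\subset J'$. This is impossible, since $J'\ne I$. Therefore
\[
|\zeta|<|c_m|\le D_{m-1}|g(J)|\le CD_{m-1}\zeta^2 .
\]
It follows that $|\omega|^{-1}\le CD_{m-1}d_i(\omega')$, where $\omega'$ is the
$i$-cylinder containing $\omega$. The pair $(i,\omega')$ determines $a$, so it
arises from at most two cylinders $\omega$. Hence
\[
Z_n^\circ(\beta)\le C\sum_{i<n}A_i\max_{m\le n-i}A_m\le e^{n\Pg(\beta)+o(n)} .
\]

It remains to consider the ends. Let $E_n$ be the $n$-cylinder containing $c_1$.
The one containing $c_2$ is $g(E_{n+1})$, and $|g(E_{n+1})|\asymp|E_{n+1}|$. For
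infinitely many $n$ we have $E_{n+2}\ne E_{n+1}$. Then $E_{n+1}$ contains an
interior $(n+2)$-cylinder, and $Z_n\le Z_n^\circ+CZ_{n+2}^\circ$. This
identifies the lower limit. Finally, for some $i<n$ the interval $g^i(E_n)$ has
ends $0$ and $c_{i+1}$. So $|E_n|\ge|c_{i+1}|/D_i$, which proves the last
assertion of (b).

\step{Proof of (c).} Theorem A of Ref.~\cite{PRL} applies to transitive $C^3$
interval maps with non-flat critical points, positive entropy and only
hyperbolic repelling cycles. It states that $\Pg$ is analytic on the interval,
containing $0$, where $\Pg(\beta)>\sup_\nu(-\beta\lambda_\nu)$, and linear on
each side of it. Put $\chi=\lim\frac1n\ln D_n$. Then $\chi\ge\lambda_\nu$ for
all $\nu$, so it suffices to prove $\Pg(-s)>s\chi$ for $s>0$. This is an instance
of the criterion of Makarov and Smirnov \cite{MS} (see Refs.~\cite{IT,Zhang} for
interval maps). We include a proof for completeness.

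Call $y'$ a regular preimage of $y$ if $g^l(y')=y$ and $(g^l)'(y')\ne0$. We
claim that the regular preimages of any interior point of $I$ are dense. This is
clear off the orbit $\{c_j\}_{j\ge1}$. So it is enough to find a regular
preimage of $c_3$ off this orbit. The point $-c_2$ will do, unless $-c_2$ and
$c_3$ lie on a cycle $O$. If $O$ contains a point $y$ with $|y|<|c_2|$, take
$-y$. Otherwise $O\subset[-c_2,c_1]$, where $g$ decreases. Then $O$ has period
one or two and $-c_2=c_4\le c_3$. So $g$ interchanges $[c_2,c_4]$ and
$[c_3,c_1]$, which is excluded. The claim follows.

Suppose now that $\Pg(-s)\le s\chi$. In particular $\chi>0$. There is a backward
orbit, $g(y_{j+1})=y_j$, with
\[
G_j=|(g^j)'(y_j)|e^{-j\chi}\ge1\quad\mbox{for all }j .
\]
To see this, take $y$ with $|(g^n)'(y)|=D_n\ge e^{n\chi}$, and let $m\le n$
maximize $|(g^m)'(y)|e^{-m(\chi-\epsilon)}$. Then $m\to\infty$ with $n$, and the
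points $y_j=g^{m-j}(y)$ have $G_j\ge e^{-\epsilon j}$. Pass to a limit as
$n\to\infty$ and $\epsilon\to0$.

We have $|g'(y_j)|\ge e^{j\chi}/D_{j-1}=e^{-o(j)}$. A point near $c_1$ or $c_2$
comes, in one or two steps, only from points near $0$. So $y_j$ approaches
$\{0,c_1,c_2\}$ at most subexponentially. Consequently a small closed interval
$W$ about $y_0$ pulls back along the orbit, with bounded distortion, to
exponentially small intervals $W_j$.

Fix a compact set $Y$ in the interior of $I$. By the claim and compactness there
is $N$ with the following property. For large $j$ with $y_j\in Y$, some
subinterval of $W$ is mapped onto $W_j$ in at most $N$ steps, with derivative
bounded away from zero. Following it back to $W$ gives a {\it loop}: a
diffeomorphism from a subinterval of $W$ onto $W$, of duration between $j$ and
$j+N$, with derivative at least $G_je^{j\chi}/C$ in modulus. By
Eq.~(\ref{horse}), these $G_j$ are bounded.

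If $Y$ is large enough it contains one of any three consecutive $y_j$, because
$c_3$ is interior. Since $G_j\le CG_{j-1}$, all $G_j$ are bounded. So
$|g'(y_j)|=e^\chi G_j/G_{j-1}$ is bounded below. We may therefore assume that
$Y$ contains all $y_j$. After shrinking $W$, all $W_j$ avoid some open interval
$V$ near $0$, which we take to be a diffeomorphic image of a subinterval of $W$.
Applying the claim in $V$, we rebuild the loops so that each visits $V$ during
its first $N$ steps and never later. (Here $N$ is enlarged.)

Now follow loop $i$ by loop $n-i$. The total duration lies in $[n,n+2N]$, and
the last visit to $V$ occurs at a time in $[i,i+2N]$. So at least $n/C$ of these
composite loops are distinct and have a common duration. Their domains are
disjoint, being components of a preimage of $W$. Their derivatives are at least
$e^{n\chi}/C$ in modulus. For large $n$ this contradicts Eq.~(\ref{horse}).
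$\square$

\sect{4. LARGEST LYAPUNOV EXPONENT AT CRISIS}

From now on $g$ is given by Eqs.~(\ref{map}), (\ref{crisis}) with $k\ge3$. It
has the boundary fixed point $-h$ and one positive fixed point $p$.
Differentiation gives the moduli of their multipliers,
\begin{equation}\label{mult}
\Lambda=g'(-h)=\frac{2k\sinh(4h/k)}{\sinh2h},\qquad
M=|g'(p)|=\frac{2k\sinh(2(h-p)/k)}{\sinh2p}.
\end{equation}

We first describe the shape of the map. With $X=\cosh2y$,
\begin{equation}\label{slope}
g(y)=h+\frac k2\ln\frac{zX+1}{X+z},\qquad
|g'(y)|=\frac{k(1-z^2)\sqrt{1-X^{-2}}}{1+z^2+z(X+X^{-1})}.
\end{equation}
If $z\le0$, then $|g'|$ increases on $[0,h]$. If $z>0$, then $|g'|<k$, and the
numerator of $|g'|$ minus its denominator is strictly concave in $X$. The mean
of $|g'|$ on $[0,h]$ is $2$. So in both cases the part of $[0,h]$ where $|g'|>1$
is a nonempty interval, and $|g'|<1$ outside its closure.

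It follows that $g(y)>y$ on $(-h,0]$ when $\Lambda\ge1$. When $\Lambda=1$,
strict concavity also gives $g''(-h)>0$. When $\Lambda<1$, there is exactly one
more fixed point $q$. It lies in $(-h,-p)$ and has $\Lambda_*=g'(q)>1$.

\begin{lemma}
Every cycle of period $n$ other than $\{-h\}$ has a multiplier of modulus at
most $M^n$.
\end{lemma}

At $\gamma=4$ and $\Lambda=1$ this was asserted without proof in
Ref.~\cite{ADIO}. As is usual in ergodic optimization \cite{Jen}, we change
$\ln|g'|$ by a term whose sum over a cycle vanishes.

{\it Proof.} Put $u=(h-y)/k$ and $v=(h+y)/k$, so that $u+v=B$. Let $\bar u$ and
$\bar v$ be the same quantities at $g(y)$. Then $\tanh\bar u=\theta\tanh^2y$.
Define
\[
V(y)=\cosh u-\theta^{-1}\sinh u=\frac{\cosh B}{\cosh^2h}(\cosh v+\eta\sinh v),
\]
where $\eta=(\sinh^2h-\sinh^2B)/(\sinh B\cosh B)>0$. Direct substitution gives
\[
V(g(y))=\frac{\cosh\bar u}{\cosh^2y},\qquad
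g'(y)^2=\frac{4k^2\theta\sinh\bar u\cosh^3\bar u}{\cosh^4y},
\]
\[
\sinh ku\,\sinh kv=\sinh^2h-\sinh^2y
=\frac{\cosh^2h\cosh^2y\,\sinh\bar v}{\theta\cosh B\cosh\bar u}.
\]
Let $\Omega(y)=V(y)\sinh u\cosh u\sinh v$, which is positive for $|y|<h$. The
three formulas combine into
\begin{equation}\label{cob}
g'(y)^2=\frac{\Omega(g(y))}{\Omega(y)}\cdot
\frac{k\sinh2u}{\sinh ku}\cdot\frac{k\sinh2v}{\sinh kv}\cdot(1+\eta\tanh v).
\end{equation}
Let $\Phi_1(y)$ be the logarithm of the product of the two middle factors, and
$\Phi_2(y)$ the logarithm of the last one. The function $\Phi_1$ is even. It is
concave because $k^2/\sinh^2ku<4/\sinh^22u$. The function $\Phi_2$ is concave
and increasing.

Let $\langle\cdot\rangle$ denote the average over the cycle. We shall show that
\begin{equation}\label{means}
\langle y\rangle\le p\le\langle|y|\rangle .
\end{equation}
The lemma then follows from Jensen's inequality:
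\[
2\langle\ln|g'|\rangle=\langle\Phi_1\rangle+\langle\Phi_2\rangle
\le\Phi_1(\langle|y|\rangle)+\Phi_2(\langle y\rangle)
\le\Phi_1(p)+\Phi_2(p)=2\ln M .
\]

First, $p\le h/2$. Indeed, let $T(x)=\tanh2x/\tanh x=2/(1+\tanh^2x)$. The
inequality $g(h/2)\le h/2$ is equivalent to $T(B/2)T(B/4)\ge T(h/2)^2$. This
holds because $T$ decreases and $B<h$.

Next, on $[0,h]$ the function $y+g(y)$ increases, then decreases, and possibly
increases again. Its values at $0,p,h$ are $h\ge2p>0$. Hence it is at least $2p$
on $[0,p]$ and at most $2p$ on $[p,h]$.

Pair each point $y>p$ of the cycle with its image, which is less than $p$. Each
pair has sum at most $2p$, and each unpaired point is at most $p$. This is the
first inequality in Eq.~(\ref{means}). For the second, pair each point with
$|y|<p$ with its image, which exceeds $p$. Each pair has $|y|+g(y)\ge2p$, and
each unpaired point has modulus at least $p$. $\square$

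\sect{5. PHASE DIAGRAM ON THE CRISIS LINE}

\begin{theorem}
Let $\gamma=k+1\ge4$. On the crisis line the limit $P(\beta)$ exists for all
$h>0$ and all real $\beta$. The equations $\Lambda=M$ and $\Lambda=1$ have
unique solutions $h_1$ and $h_2$, and $h_1<h_2$.

{\rm(i)} For $h<h_1$ there is exactly one transition. The order parameter jumps
there by at least $\ln(\Lambda/M)>0$, and
\begin{equation}\label{bounds}
-\frac{\ln2}{\ln(\Lambda/M)}\le\beta_c\le-\frac{\ln2}{\ln(\Lambda/2)}<-1 .
\end{equation}
For $\beta\le\beta_c$, $P(\beta)=-\beta\ln\Lambda$.

{\rm(ii)} For $h_1\le h<h_2$, $P$ is analytic on the whole real line.

{\rm(iii)} For $h=h_2$ the only transition is at $\beta_c=1$, and it is of
second order. One has $P=0$ for $\beta\ge1$, while $P\asymp(1-\beta)^2$ and
$\lambda\asymp1-\beta$ as $\beta\uparrow1$.

{\rm(iv)} For $h>h_2$ there is exactly one transition, and it is of first order.
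The value $\beta_c$ is the Hausdorff dimension of the set of points not
attracted to $-h$, and $P=0$ for $\beta\ge\beta_c$.

The values of $\beta_c$ fill exactly $(-\infty,-1)$ in case {\rm(i)} and
$(\ln2/\ln k,1)$ in case {\rm(iv)}.
\end{theorem}

If $z\le0$, then $\Lambda>M$ by Eq.~(\ref{slope}). So $z>0$ for all $h\ge h_1$
and slightly below $h_1$, and all four cases occur at real couplings.

\step{Decomposition of the cylinders.} Let $R:I\to[0,h]$ and $L=-R$ be the
inverse branches of $g$. Their compositions are diffeomorphisms on $(-h,h)$. By
the Koebe principle \cite{MvS}, their distortion on $U'=[-R(0),R(0)]$ is bounded
by a constant $K$, locally uniform in $h$.

Put $U=[-p,p]\subset U'$ and define the {\it blocks}
\[
\phi_{\pm,j}=\pm R\circ R\circ L^j:U\to U,\qquad j\ge0,
\]
of duration $j+2$. Since $L(p)=-p$, the images $\phi_{\pm,j}(U)$ are adjacent
intervals. They fill $U\setminus\{0\}$ if $\Lambda\ge1$, and leave a gap about
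$0$ if $\Lambda<1$.

Let $e_j=|L^j(I)|$, $b_j=|L^j(U)|$ and $a_j=|\phi_{\pm,j}(U)|/|U|$. The map
$R\circ R$ has a square root singularity at $-h$, so $a_j\asymp b_je_j^{-1/2}$.
The intervals $L^j(U)$ converge to $-h$ if $\Lambda\ge1$ and to $q$ if
$\Lambda<1$. Up to bounded factors we therefore have
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & e_j & b_j & a_j\\ \hline
\Lambda>1 & \Lambda^{-j} & \Lambda^{-j} & \Lambda^{-j/2}\\
\Lambda=1 & (j+1)^{-1} & (j+1)^{-2} & (j+1)^{-3/2}\\
\Lambda<1 & 1 & \Lambda_*^{-j} & \Lambda_*^{-j}
\end{array}
\end{equation}

For a sequence $w$ of $|w|$ blocks, let $\phi_w$ be their composition, $\tau_w$
the total duration, and $a_w=|\phi_w(U)|/|U|$. Bounded distortion gives
\begin{equation}\label{qm}
K^{-1}a_wa_{w'}\le a_{ww'}\le Ka_wa_{w'},\qquad a_w\le\kappa^{|w|}
\end{equation}
with $\kappa<1$. The last bound holds because each block omits half of $U$.
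Define $Y_n=\sum_{\tau_w=n}a_w^\beta$, with $Y_0=1$. By Eq.~(\ref{qm}) the limit
\begin{equation}\label{Q}
Q(\beta)=\lim\frac1n\ln Y_n=\sup_{n\ge2}\frac1n\ln(K^{-|\beta|}Y_n)
\end{equation}
exists. It is convex in $\beta$.

An $n$-cylinder is the image of $I$ under a word of length $n$ in $L,R$. Read
from the right, the word splits uniquely into blocks and a remainder $\pm L^i$
on the left. If there is no block, the cylinder has length $e_n$. Otherwise the
rightmost block $\phi_{\pm,j}$ maps $I$ to a subinterval of $U'$ of length
$\asymp e_j^{1/2}$, and the rest of the word multiplies this length by
$\asymp b_ia_w$. Hence
\begin{equation}\label{conv}
Z_n(\beta)\asymp e_n^\beta+\sum_{i+m+j=n-2}b_i^\beta\,Y_m\,e_j^{\beta/2}.
\end{equation}

\step{Properties of $Q$.} Consider the pressure of the block system,
\[
\Pi(\beta,s)=\lim_{m\to\infty}\frac1m\ln\sum_{|w|=m}a_w^\beta e^{-s\tau_w}.
\]
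The blocks form a conformal iterated function system, and we use two results on
such systems (\cite{MU}, Sec.~2.6 and Ch.~4). First, $\Pi$ is real analytic in
the interior of the set where $\sum_ja_j^\beta e^{-sj}<\infty$. Second, a zero
of $\Pi(\cdot,0)$ is the Hausdorff dimension of the limit set.

Clearly $\partial_s\Pi\le-2$. The series $\sum_nY_ne^{-sn}$ converges if $\Pi<0$
and diverges if $\Pi>0$. So $Q(\beta)=\inf\{s:\Pi(\beta,s)<0\}$. Counting blocks
gives $Q(0)=\ln2$. If $\Lambda\ge1$ the images of the blocks fill $U$, so
$\Pi(1,0)=0$ and $Q(1)=0$. If $\Lambda<1$ the gap gives $Q(\beta)<0$ for all
$\beta\ge1$.

If $\Lambda\ne1$, the series $\sum_ja_j^\beta e^{-sj}$ is comparable to a
geometric one, and $\Pi\to+\infty$ at the boundary of its domain. By the
implicit function theorem $Q$ is analytic everywhere. Moreover
$Q>-\frac\beta2\ln\Lambda$ if $\Lambda>1$, and $Q>-\beta\ln\Lambda_*$ if
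$\Lambda<1$.

If $\Lambda=1$, then $\Pi$ is finite for $s>0$ and infinite for $s<0$, and
$\Pi(\beta,s)\uparrow\Pi(\beta,0)$ as $s\downarrow0$. By Eq.~(\ref{qm}),
$\Pi(\beta,0)\ge(1-\beta)\ln(1/\kappa)$ for $\beta<1$. So $Q$ is positive and
analytic for $\beta<1$, and it vanishes for $\beta\ge1$.

Eqs.~(\ref{table}) and (\ref{conv}) now show that $P$ exists and that
\begin{equation}\label{P}
P(\beta)=\begin{cases}
\max\{Q(\beta),-\beta\ln\Lambda\},&\Lambda>1,\\
\max\{Q(\beta),0\},&\Lambda\le1.
\end{cases}
\end{equation}

Each $\phi_w$ has a fixed point in $U$, so Lemma 2 gives
$a_w\ge K^{-1}M^{-\tau_w}$. The powers of $\phi_{+,0}$ fix $p$ and have
$a_w\asymp M^{-\tau_w}$. Therefore
\begin{equation}\label{QM}
Q(\beta)+\beta\ln M\ge\ln2\quad(\beta\ge0),\qquad
0\le Q(\beta)+\beta\ln M\le\ln2\quad(\beta\le0).
\end{equation}
Taking $\beta=1$ shows that $M\ge2$. On $\beta\le0$ the function $Q+\beta\ln M$
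is convex and bounded, hence nondecreasing. It is strictly positive there.
Otherwise it would vanish on a half-line, and by analyticity also at $\beta=0$.

\step{The two threshold fields.} Let $\rho(x)=x\coth x$, which is increasing and
strictly convex for $x>0$. A dot will denote $d/dh$. We have
$h\dot\Lambda/\Lambda=\rho(2B)-\rho(2h)<0$. So $\Lambda$ decreases from $4$ to
$0$, and $h_2$ is unique.

As $h\to0$, $g(h\xi)/h\to1-2\xi^2$ together with its derivative, so $M\to2$.
Thus $\Lambda>M$ for small $h$, while $\Lambda<M$ for $h\ge h_2$. To see that
$h_1$ is unique, we show that $\Lambda/M$ has negative derivative wherever it
equals one.

Let $\Lambda=M$ and $u=(h-p)/k$. Then $p\ge h/3$. For otherwise $u>B/3$, and
since $\sinh3x/\sinh x$ increases,
\[
\frac{\sinh2B}{\sinh2u}<\frac{\sinh2B}{\sinh(2B/3)}
<\frac{\sinh2h}{\sinh(2h/3)}<\frac{\sinh2h}{\sinh2p},
\]
which says that $\Lambda<M$. Now differentiate the fixed point equation
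$\tanh u/\tanh B=\tanh^2p/\tanh^2h$ logarithmically and use Eq.~(\ref{mult}).
With $\Lambda=M\ge2$ this gives
\[
(M+1)\dot p=1+(M-2)\frac{\sinh2p}{\sinh2h}
\le\frac{3p}h+(M-2)\frac ph .
\]
So $\dot p\le p/h$, and hence $h\dot M/M\ge\rho(2u)-\rho(2p)$. It follows that
\[
h\frac d{dh}\ln\frac\Lambda M\le[\rho(2B)-\rho(2u)]-[\rho(2h)-\rho(2p)] .
\]
The right side is negative by convexity, because $2B<2h$ and
$2B-2u=2(h+p)/k\le h\le2h-2p$.

\step{Cases (i) and (ii).} Here $\Lambda>1$. Put
$\Delta(\beta)=Q(\beta)+\beta\ln\Lambda$. It is positive for $\beta\ge0$. If
$\Lambda\le M$, then $\Delta\ge Q+\beta\ln M>0$ for $\beta<0$ as well. So $P=Q$,
which is (ii).

If $\Lambda>M$, then $\Delta'\ge\ln(\Lambda/M)>0$. So $\Delta$ has a single zero
$\beta_c<0$, and $\lambda$ jumps there by $\Delta'(\beta_c)$. The lower bound in
Eq.~(\ref{bounds}) follows from Eq.~(\ref{QM}). The upper bound follows from
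$Q(\beta)\ge(1-\beta)\ln2$ for $\beta\le0$, which is a consequence of convexity,
$Q(0)=\ln2$ and $Q(1)=0$.

\step{Case (iii).} Here $P=Q$. Let $0.9\le\beta<1$ and $0<s\le1$. Give the
sequences of $m$ blocks probabilities proportional to $a_w^\beta e^{-s\tau_w}$.
By Eq.~(\ref{qm}), the block at any given place has duration $j+2$ with
probability $\asymp(j+1)^{-3\beta/2}e^{-sj}$, uniformly in $m,\beta,s$. Its mean
duration is thus $\asymp s^{3\beta/2-2}$. Integration in $s$ gives
\[
\Pi(\beta,0)-\Pi(\beta,s)\asymp s^{3\beta/2-1}.
\]
Also $\Pi(\beta,0)\asymp1-\beta$, by the lower bound above and convexity.
Putting $s=Q(\beta)$ we find
\[
Q(\beta)\asymp(1-\beta)^{2/(3\beta-2)}\asymp(1-\beta)^2 .
\]
By convexity, $-(1-\beta)Q'(\beta)$ lies between $Q(\beta)$ and $Q(2\beta-1)$.
Hence $\lambda\asymp1-\beta$.

\step{Case (iv).} The analytic convex function $Q$ is positive at $0$ and
negative on $[1,\infty)$. It has one zero $\beta_c\in(0,1)$, and
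$Q'(\beta_c)<0$. By Eq.~(\ref{P}) this is the only transition, and it is of
first order. Since $\Pi(\beta_c,0)=0$, the number $\beta_c$ is the dimension of
the limit set. Up to a countable set, the points not attracted to $-h$ form
countably many smooth copies of the limit set. Finally, Eq.~(\ref{QM}) and $M<k$
give $\beta_c\ge\ln2/\ln M>\ln2/\ln k$.

\step{The range of $\beta_c$.} For $h\ne h_2$ the estimates (\ref{table}) and
(\ref{qm}) are locally uniform in $h$. So $\Pi$ and $Q$ are continuous in $h$,
and $\beta_c$ is continuous on $(0,h_1)$ and on $(h_2,\infty)$. It remains to
find four limits.

As $h\to0$, both bounds in Eq.~(\ref{bounds}) tend to $-1$. At $h=h_1$ we have
$\Delta(\beta)>0$ for every $\beta$, so $\beta_c\to-\infty$ as $h\uparrow h_1$.
By Eq.~(\ref{Q}), $Q$ is lower semicontinuous in $h$ even at $h_2$, where it is
positive for $\beta<1$. So $\beta_c\to1$ as $h\downarrow h_2$.

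Let $h\to\infty$. Then $z\sim e^{-4h/k}$, and by Eq.~(\ref{slope})
$g(h\xi)/h\to\max\{1-k|\xi|,-1\}$ uniformly. Hence $q/h\to-1/(k-1)$. Every cycle
other than $\{-h\}$ lies in $[q,-q]$, so its points $y=h\xi$ satisfy
\[
\frac{k-2}{k(k-1)}-o(1)\le|\xi|\le\frac1{k-1}+o(1).
\]
In this range $X\to\infty$ and $zX\to0$, so $|g'|=k+o(1)$. Thus
$Q(\beta)=\ln2-\beta(\ln k+o(1))$ and $\beta_c\to\ln2/\ln k$. This completes the
proof of Theorem 2. $\square$

\medskip
The entropy $S(\lambda)=\inf_\beta(P(\beta)+\beta\lambda)$ accordingly has a
straight segment of slope $\beta_c$ in cases (i) and (iv). It has none in cases
(ii) and (iii).

Let us compare with the earlier results for $\gamma=4$. With
$r=\mu^{1/3}+\mu^{-1/3}$, Eq.~(\ref{mult}) reads $\Lambda=6r/(r^2-1)$. The field
$h_2$ corresponds to $r=3+\sqrt{10}$, that is $\mu\approx215.5$. This is the
point studied in Ref.~\cite{ADIO}, which therefore belongs to case (iii). At
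$\mu=105$ we have $\Lambda\approx1.27$, so $1<\Lambda<2\le M$. There is no
transition at this field, and the feature seen near $\beta=1$ in Ref.~\cite{AD}
is a smooth crossover. At $\mu=5$ we have $z<0$, so case (i) applies. The first
order transition of Ref.~\cite{AD} is confirmed for the map, though the coupling
is not real. Since $\Lambda\approx3.23$, Eq.~(\ref{bounds}) places it at
$\beta_c<-1.4$.

\sect{6. CONCLUSION}

We have determined the number and the order of the phase transitions of the TSAI
map on its whole crisis line, for every $\gamma\ge4$, together with the exact
range of their temperatures. With growing field, $\beta_c$ starts at $-1$ and
escapes to $-\infty$ when the multipliers of the two fixed points become equal
in modulus. It reappears at $+1$ when the boundary fixed point is neutral, and
then tends to $\ln2/\ln(\gamma-1)$. A first order transition at positive $\beta$
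occurs on this line only after the boundary fixed point has become attracting.

Away from crisis, the free energy of the interior cylinders of a one-band
attractor always exists, is given by the geometric pressure, and is analytic at
negative $\beta$. So among one-band attractors of the model, a negative
temperature transition occurs exactly on the crisis arc $h<h_1$, and never for
$\gamma=3$. Theorem 1 also applies to the return map of an attractor with
several bands, unless that map is itself at crisis.

Some questions are not settled here. We have not shown that $\beta_c$ is
monotone in the field, nor decided for which parameters $\beta_+$ is finite. We
also leave open whether, under exponentially fast recurrence of the critical
point, the two end cylinders can prevent the full sum from having a growth rate
at negative $\beta$.

\end{document}
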